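\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{citedtheorem}{Theorem}
\renewcommand{\thecitedtheorem}{\Alph{citedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fZ}{\mathfrak{Z}}
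\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\dK}{\mathsf{K}}
\newcommand{\dG}{\mathsf{G}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Fused UST Branches and $c=-2$ BPZ Equations via Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karrila, Lafay, Peltola, and Roussillon showed that the connection probabilities of fused boundary branches in the wired uniform spanning tree (UST) have determinantal scaling limits. They also showed that these limits are positive, linearly independent, M\"obius covariant solutions of Belavin--Polyakov--Zamolodchikov (BPZ) equations of arbitrarily high order, with central charge $c=-2$. We give a short proof of these results that uses no representation theory.

The main step derives the equation of order $s+1$ directly from $s$ equations of order two. We divide by a Vandermonde determinant, write the quotient as a function of power sums, and restrict that function to a curve. The Beno\^it--Saint-Aubin operator is then read off from the Taylor coefficients. Positivity follows from the divergence theorem.
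\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Suppose that $s$ interfaces of a critical planar lattice model start from the same boundary point. Conformal field theory (CFT) predicts that the scaling limits of their connection probabilities solve a linear PDE of order $s+1$, of the kind introduced by Belavin, Polyakov, and Zamolodchikov (BPZ)~\cite{BPZ84}. For $s=1$, this equation comes from It\^o calculus for the Schramm--Loewner evolution $\mathrm{SLE}(\kappa)$. The higher orders are much harder to reach. Karrila, Lafay, Peltola, and Roussillon~\cite{KLPR25} confirmed the prediction for all $s$ in the case of branches of the wired uniform spanning tree (UST), where $\kappa=2$ and the central charge is $c=-2$.

In this article, we give an elementary proof of their two main theorems, stated below as Theorems~\ref{thm:limit}~\&~\ref{thm:CFT}. We start from the same known facts as they do: the results of~\cite{KKP20} on branches with separate endpoints (Theorem~\ref{thm:unfused}), and the convergence of discrete Green's functions. No result of~\cite{KLPR25} is assumed. The complementary results of that article, on Temperley--Lieb modules and on further asymptotics, are not discussed here.

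\subsection{CFT background}

Equations of higher order are obtained from those of order two by \emph{fusion}, that is, by letting marked points collide. Two points can be fused by hand; see~\cite[Section~2]{Dub15b} and~\cite{KKP20}. For irrational $\kappa$, solutions of all orders were constructed by quantum group methods in~\cite{KP20}, and a general fusion theorem was proven by Dub\'edat~\cite{Dub15b}.

Dub\'edat merges the points one at a time. He realizes the equations through Virasoro representations on an extended Teichm\"uller space~\cite{Dub15a}, and shows by elimination that the fused function satisfies some nontrivial relation. The Feigin--Fuchs classification of submodules of Verma modules then forces a singular vector to vanish, and the formula of Beno\^it~\&~Saint-Aubin~\cite{BSA88} turns this vector into an explicit operator. The method was adapted to $c=1$ in~\cite{LPR25} and to $c=-2$ in~\cite{KLPR25}. We know of no other proof of the BPZ equations in Theorem~\ref{thm:CFT}.

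Proposition~\ref{prop:fusion} below replaces all of these steps by one computation with power series. It concerns arbitrary linear operators, with no commutation relations, and the explicit BPZ operator comes out of its proof. Rational values of $\kappa$ need no special treatment.

\subsection{UST background}

Consider a finite connected plane graph, and call the vertices on its unbounded face \emph{boundary vertices}. The \emph{wired UST} is a uniform spanning tree of the graph in which these vertices are merged into one. A \emph{boundary edge} joins a boundary vertex to an interior one. We mark distinct boundary edges $e_1,\ldots,e_{2N}$ in counterclockwise order.

Let $\LP_N$ be the set of \emph{link patterns}, i.e., non-crossing partitions of $\{1,\ldots,2N\}$ into pairs, called links. For $\alpha\in\LP_N$, let $\Conn(\alpha)$ be the following event: for each link $\{a,b\}\in\alpha$ with $a$ odd, the path in the tree from the interior endpoint of $e_a$ to the boundary ends with the edge $e_b$.

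The probabilities of these events are sums of determinants~\cite{Fom01,KW11a,KW11b,KKP20}. List the links of $\beta\in\LP_N$ as $\{a_k,b_k\}$ with $a_1<\cdots<a_N$ and $a_k<b_k$. For a symmetric kernel $\fK$ on $\{1,\ldots,2N\}$, put
\begin{equation}\label{eq:Fomin}
\fZ_\alpha^{\fK}:=\sum_{\beta\succeq\alpha}\#\mathcal C(\alpha/\beta)\,\det\big(\fK(a_k,b_l)\big)_{k,l=1}^N .
\end{equation}
Here $\succeq$ is the pointwise order on the Dyck paths of link patterns, and $\#\mathcal C(\alpha/\beta)$ counts cover-inclusive Dyck tilings~\cite[Definitions~2.1~\&~2.8]{KKP20}. These coefficients enter our arguments only through Theorem~\ref{thm:unfused}.

\subsection{Main results: fused connection probabilities and their CFT properties}

\subsubsection{Valences and domains}

Fix positive integers $\varsigma=(s_1,\ldots,s_d)$ with sum $2N$, the \emph{valences}. Cut $\{1,\ldots,2N\}$ into consecutive \emph{blocks} $I_1,\ldots,I_d$ of sizes $s_1,\ldots,s_d$. We write $a\sim b$ if $a$ and $b$ are distinct and lie in the same block, and we set
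\[
r_a:=a-\min I_j\quad\text{for } a\in I_j,\qquad\qquad h_j:=\tfrac12 s_j(s_j+1).
\]
The set $\LP_\varsigma$ of \emph{valenced link patterns} is identified with the set of $\alpha\in\LP_N$ that have no link inside a block.

\begin{definition}\label{def:conv}
Let $\Lambda$ be a bounded simply connected domain with distinct boundary points $\xi_1,\ldots,\xi_d$ in counterclockwise order. Let $\Lambda^\delta$ be uniformly bounded domains enclosed by simple loops of $\delta\bZ^2$, viewed as subgraphs of $\delta\bZ^2$, with marked boundary edges $e^\delta_1,\ldots,e^\delta_{2N}$. These marked domains are \emph{admissible} if, in a fixed neighborhood of each $\xi_j$, the boundaries $\partial\Lambda$ and $\partial\Lambda^\delta$ are horizontal or vertical segments.

They converge in the \emph{Carath\'eodory sense with valences $\varsigma$} if there are conformal maps $\varphi^\delta$ and $\varphi$ from $\Lambda^\delta$ and $\Lambda$ onto the unit disc with two properties as $\delta\to0$. First, $(\varphi^\delta)^{-1}\to\varphi^{-1}$ locally uniformly. Second, for $a\in I_j$, the image under $\varphi^\delta$ of the boundary endpoint of $e_a^\delta$ tends to $\varphi(\xi_j)$.
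\end{definition}

\subsubsection{The scaling limit}

The Brownian excursion kernel of $\Lambda$ is
\begin{equation}\label{eq:kernel}
\sK_\Lambda(x,y):=\frac1\pi\,\frac{|\phi'(x)|\,|\phi'(y)|}{(\phi(x)-\phi(y))^2},
\end{equation}
where $\phi$ is any conformal map from $\Lambda$ onto the upper half-plane $\bH$. Let $\partial^{\mathrm{tan}}_i$ be the counterclockwise tangential derivative at $\xi_i$. For $\alpha\in\LP_\varsigma$, the \emph{pure partition function} $\cZ_\alpha(\Lambda;\xi_1,\ldots,\xi_d)$ is the sum~\eqref{eq:Fomin} with the kernel
\begin{equation}\label{eq:fusedkernel}
\fK(a,b)=
\begin{cases}
(\partial^{\mathrm{tan}}_i)^{r_a}(\partial^{\mathrm{tan}}_j)^{r_b}\sK_\Lambda(\xi_i,\xi_j), & a\in I_i,\ b\in I_j,\ i\ne j,\\
0, & a,b\text{ in the same block}.
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem~1.2]{KLPR25}}]\label{thm:limit}
Suppose that admissible marked domains converge as in Definition~\ref{def:conv}, and that consecutive marked edges in each block are one lattice step apart. Then, for all $\alpha\in\LP_\varsigma$,
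\[
\lim_{\delta\to0}\ \delta^{-2N-\sum_j s_j(s_j-1)/2}\ \PR^\delta[\Conn(\alpha)]=\cZ_\alpha(\Lambda;\xi_1,\ldots,\xi_d).
\]
\end{theorem}

\subsubsection{Properties of the limit}

For $\alpha\in\LP_N$, let $Z_\alpha(\Lambda;x_1,\ldots,x_{2N})$ be the \emph{unfused} function, that is, the sum~\eqref{eq:Fomin} with $\fK(a,b)=\sK_\Lambda(x_a,x_b)$. When $\Lambda=\bH$, we omit it from the notation. Thus $\cZ_\alpha$ is a function on the chamber $\fX_d:=\{\xi\in\bR^d : \xi_1<\cdots<\xi_d\}$, and $Z_\alpha$ is a function on $\fX_{2N}$.

Given a real number $\theta\neq0$ and linear operators $L=(L_{-1},L_{-2},\ldots)$ on a vector space, the \emph{Beno\^it--Saint-Aubin operator} is
\begin{equation}\label{eq:BSA}
\cD^{\theta}_{s+1}(L):=\sum_{k=1}^{s+1}\ \sum_{\substack{m_1,\ldots,m_k\ge1\\ m_1+\cdots+m_k=s+1}}
\frac{(-\theta)^{s+1-k}\,(s!)^2\ L_{-m_1}\cdots L_{-m_k}}{\prod_{l=1}^{k-1}(m_1+\cdots+m_l)(m_{l+1}+\cdots+m_k)} .
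\end{equation}
The relation to SLE is $\theta=4/\kappa$. For the UST, we take $\theta=2$ and the operators
\begin{equation}\label{eq:L}
\cL^{(j)}_{-m}:=-\sum_{i\ne j}\Big((\xi_i-\xi_j)^{1-m}\frac{\partial}{\partial\xi_i}+(1-m)\,h_i\,(\xi_i-\xi_j)^{-m}\Big).
\end{equation}

\begin{theorem}[{\cite[Theorem~1.3]{KLPR25}}]\label{thm:CFT}
For all valences $\varsigma$, the functions $\cZ_\alpha\colon\fX_d\to\bR$, $\alpha\in\LP_\varsigma$, have the following properties.
\begin{itemize}[leftmargin=4em,itemsep=3pt]
\item[\textnormal{(PDE)}] $\cD^{2}_{s_j+1}(\cL^{(j)})\,\cZ_\alpha=0$ for $j=1,\ldots,d$, where the superscript $2$ is the value of $\theta$.

\item[\textnormal{(COV)}] If $\phi\colon\bH\to\bH$ is a M\"obius map with $\phi(\xi_1)<\cdots<\phi(\xi_d)$, then
\[
\cZ_\alpha(\xi_1,\ldots,\xi_d)=\prod_{j=1}^d|\phi'(\xi_j)|^{h_j}\times\cZ_\alpha(\phi(\xi_1),\ldots,\phi(\xi_d)).
\]

\item[\textnormal{(POS)}] $\cZ_\alpha(\xi)>0$ for every $\xi\in\fX_d$.

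\item[\textnormal{(LIN)}] The family $(\cZ_\alpha)_{\alpha\in\LP_\varsigma}$ is linearly independent.

\item[\textnormal{(FUS)}] For $a\in I_j$, write $\Lim_a g:=\lim_{x_a\to\xi_j}|x_a-\xi_j|^{-r_a}g$, where the points keep their order. Then
\[
\cZ_\alpha(\xi)=\Big(\prod_{j=1}^d 0!\,1!\cdots(s_j-1)!\Big)\,\Lim_{2N}\cdots\Lim_2\Lim_1 Z_\alpha .
\]
\end{itemize}
\end{theorem}

\subsection{The method and its origins}

All five properties are read off from one function. Dividing $Z_\alpha$ by the Vandermonde determinants of the blocks gives an analytic function $F_\alpha$, symmetric in each block. Up to a constant, $\cZ_\alpha$ is its restriction to the diagonal. For (PDE), we write $F_\alpha$ in the power sums $p_n$ of one block and substitute $p_n=-z^n/2$. For (POS) and (LIN), we examine the first nonzero Taylor term at a point of the diagonal.

Several ingredients have a history. Our proof of Theorem~\ref{thm:limit} is a condensed form of the one in~\cite{KLPR25}. The Vandermonde quotient appears in Section~5.2 of that article for another purpose, and our proof of (LIN) is a version of their indicial argument. The same kind of quotient is used to study the second order system in~\cite{CHW26}. The relation of that system to Calogero--Sutherland operators goes back to Cardy~\cite{Car04}. Writing such operators in power sums is the collective field method, which Awata, Matsuo, Odake~\&~Shiraishi~\cite{AMOS95} connected with singular vectors. Our substitution is of the type used by Sergeev~\&~Veselov~\cite{SV05} for deformed Calogero--Moser operators. The recursion~\eqref{eq:recursion} is the one by which Bauer, Di~Francesco, Itzykson~\&~Zuber~\cite{BDIZ91} generate the operator~\eqref{eq:BSA}. The identity behind (POS) is a case of Dunkl's orthogonality on the sphere~\cite{Dun88}. What we believe to be new is the direct derivation of the recursion from the second order equations, and the proof of positivity.

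\section{Discrete connection probabilities as alternating sums}\label{sec:discrete}

In this section, we state what we need from the unfused theory, and we put the connection probabilities into a form in which the limit can be taken term by term.

\subsection{Known results without fusion}

Let $\dG$ be the Dirichlet Green's function of the graph. That is, $\dG(v,w)$ vanishes if $v$ or $w$ is a boundary vertex, and otherwise $\sum_{v'}(\dG(v,w)-\dG(v',w))=\mathbf 1_{v=w}$, where $v'$ runs over the neighbors of $v$. For boundary edges $e,e'$, let $\dK(e,e')$ be the value of $\dG$ at their interior endpoints.

\begin{citedtheorem}[Karrila, Kyt\"ol\"a~\&~Peltola]\label{thm:unfused}
Let $\alpha\in\LP_N$.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.5em,itemsep=3pt]
\item\label{A:prob} \textnormal{\cite[Theorem~3.12 and Section~3.6]{KKP20}} We have $\PR[\Conn(\alpha)]=\fZ^{\fK}_\alpha$ for the kernel $\fK(a,b)=\dK(e_a,e_b)$.

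\item\label{A:sign} \textnormal{\cite[Proposition~2.18]{KKP20}} If $\{a,a+1\}\notin\alpha$, then for every symmetric kernel $\fK$, exchanging the indices $a$ and $a+1$ in $\fK$ changes the sign of $\fZ^{\fK}_\alpha$.

\item\label{A:PDE} \textnormal{\cite[Theorem~4.1]{KKP20}} The functions $Z_\alpha$, $\alpha\in\LP_N$, are positive and linearly independent on $\fX_{2N}$. With $\partial_a=\partial/\partial x_a$, they satisfy
\begin{equation}\label{eq:second}
\partial_a^2Z_\alpha+2\sum_{b\ne a}\Big(\frac{\partial_bZ_\alpha}{x_b-x_a}-\frac{Z_\alpha}{(x_b-x_a)^2}\Big)=0,\qquad a=1,\ldots,2N.
\end{equation}
\end{enumerate}
\end{citedtheorem}

\subsection{Antisymmetry within blocks}

\begin{lemma}\label{lem:alt}
For $\alpha\in\LP_\varsigma$, there are constants $c_\omega$ such that, for all symmetric kernels $\fK$,
\begin{equation}\label{eq:alt}
\fZ^{\fK}_\alpha=\sum_\omega c_\omega\prod_{\{a,b\}\in\omega}\fK(a,b),
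\end{equation}
where $\omega$ runs over the pair partitions of $\{1,\ldots,2N\}$ with no pair inside a block. Moreover, $c_{\sigma\omega}=\sgn(\sigma)\,c_\omega$ for every permutation $\sigma$ that preserves each block.
\end{lemma}

\begin{proof}
Expanding the determinants in~\eqref{eq:Fomin} gives such a sum over all pair partitions. By Theorem~\ref{thm:unfused}\ref{A:sign}, the sign rule holds for adjacent transpositions within a block, and hence for the group that they generate. If $\omega$ contains a pair $a\sim b$, then the transposition $(a\,b)$ fixes $\omega$, so $c_\omega=-c_\omega=0$.
\end{proof}

For a function $g$ of a marked edge, set $Dg(e_a):=g(e_{a+1})-g(e_a)$. Let $D_1$ and $D_2$ denote this difference in the two arguments of $\dK$. Note that $e_{a-r_a}$ is the first edge in the block of $e_a$.

\begin{lemma}\label{lem:diff}
For $\alpha\in\LP_\varsigma$, we have
\begin{equation}\label{eq:diff}
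\PR[\Conn(\alpha)]=\sum_\omega c_\omega\prod_{\{a,b\}\in\omega}D_1^{r_a}D_2^{r_b}\dK(e_{a-r_a},e_{b-r_b}).
\end{equation}
\end{lemma}

\begin{proof}
For integers $0\le k_a\le r_a$, let $H(k)$ be the sum~\eqref{eq:alt} with $\fK(a,b)=\dK(e_{a-r_a+k_a},e_{b-r_b+k_b})$. The right side of~\eqref{eq:diff} equals
\[
\sum_{k}H(k)\prod_{a}(-1)^{r_a-k_a}\binom{r_a}{k_a}.
\]
By the sign rule, $H(k)=0$ whenever $k_a=k_b$ for some $a\sim b$. Since $r_a=0,1,2,\ldots$ along each block, only $k=r$ remains. Finally, $H(r)=\PR[\Conn(\alpha)]$ by Theorem~\ref{thm:unfused}\ref{A:prob}.
\end{proof}

\section{The scaling limit and the regular part}\label{sec:limit}

We now pass to the limit in~\eqref{eq:diff}. We then express the limit as a diagonal value of an analytic function, which gives (FUS) and (COV).

\subsection{Convergence: Proof of Theorem~\ref{thm:limit}}

We use two standard facts. Let $\dG^\delta$ be the Green's function of $\Lambda^\delta$, and let $\sG_\Lambda$ be that of $\Lambda$, normalized by $\sG_\bH(z,w)=\frac1{2\pi}\log\big|\frac{z-\bar w}{z-w}\big|$.
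\begin{enumerate}[label=(G\arabic*),leftmargin=3.5em]
\item\label{G1} For uniformly bounded domains converging in the Carath\'eodory sense, $\dG^\delta\to\sG_\Lambda$ locally uniformly on $\Lambda\times\Lambda$ away from the diagonal~\cite[Section~3]{CS11}.
\item\label{G2} If a discrete harmonic function is bounded by $M$ on a disc, then its difference quotients are bounded by $CM$ on a smaller concentric disc, with $C$ independent of $\delta$~\cite{CFL28,CS11}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Near $\xi_j$, the boundary segments of $\Lambda^\delta$ converge to that of $\Lambda$. By Schwarz reflection, $\varphi^\delta\to\varphi$ uniformly near $\xi_j$, so $e^\delta_a\to\xi_j$ for $a\in I_j$.

Fix $i\ne j$. Near $(\xi_i,\xi_j)$, the functions $\dG^\delta\geq 0$ are uniformly bounded, since they are dominated by the Green's function of a large square, to which~\ref{G1} applies. Extend $\dG^\delta$ by odd reflection in each variable across the two boundary segments. The extension is discrete harmonic in each variable, so by~\ref{G2} its mixed difference quotients of every order are locally bounded. By the Arzel\`a--Ascoli theorem and~\ref{G1}, they converge uniformly near $(\xi_i,\xi_j)$ to the corresponding derivatives of the odd extension of $\sG_\Lambda$.

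Since $\dG^\delta$ vanishes on the boundary, $\delta^{-2}\dK$ is its inward normal difference quotient in both variables. Likewise, $\sK_\Lambda$ is the inward normal derivative of $\sG_\Lambda$ in both variables. Hence, for $a\in I_i$ and $b\in I_j$,
\[
\delta^{-2-r_a-r_b}\,D_1^{r_a}D_2^{r_b}\dK(e^\delta_{a-r_a},e^\delta_{b-r_b})\ \longrightarrow\ (\partial_i^{\mathrm{tan}})^{r_a}(\partial_j^{\mathrm{tan}})^{r_b}\sK_\Lambda(\xi_i,\xi_j).
\]
In each product in~\eqref{eq:diff}, the exponents $2+r_a+r_b$ add up to $2N+\sum_js_j(s_j-1)/2$. The renormalized probability thus tends to the sum~\eqref{eq:alt} with the kernel~\eqref{eq:fusedkernel}, which is $\cZ_\alpha(\Lambda;\xi)$.
\end{proof}

\subsection{Proof of properties (FUS) and (COV) in Theorem~\ref{thm:CFT}}

Let $\Lambda$ be admissible or equal to $\bH$. For $a\in I_j$, let $x_a$ vary on the boundary segment around $\xi_j$, parametrized counterclockwise by arc length. Write $\hat\xi$ for the diagonal point given by $x_a=\xi_j$ for all $j$ and all $a\in I_j$.

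For $\alpha\in\LP_\varsigma$, Lemma~\ref{lem:alt} shows that $Z_\alpha(\Lambda;x)$ is antisymmetric in each block, and that it is real-analytic as long as points of different blocks stay apart. It is therefore divisible by each $x_b-x_a$ with $a\sim b$, and we can write
\begin{equation}\label{eq:factor}
Z_\alpha=V\,F_\alpha,\qquad V(x):=\prod_{a<b,\ a\sim b}(x_b-x_a).
\end{equation}
The \emph{regular part} $F_\alpha$ is real-analytic on the same set and symmetric in each block.

\begin{lemma}\label{lem:diag}
We have $\cZ_\alpha(\Lambda;\xi)=\big(\prod_a r_a!\big)\,F_\alpha(\Lambda;\hat\xi)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:fusedkernel} and~\eqref{eq:alt}, $\cZ_\alpha(\Lambda;\xi)$ is the derivative $\prod_a\partial_a^{r_a}$ of $Z_\alpha$ at $\hat\xi$. The polynomial $V(\hat\xi+t)=V(t)$ is homogeneous and contains the monomial $\prod_at_a^{r_a}$ with coefficient one. So the coefficient of this monomial in $Z_\alpha(\Lambda;\hat\xi+t)$ is $F_\alpha(\Lambda;\hat\xi)$.
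\end{proof}

\begin{proof}[Proof of \textnormal{(FUS)}]
When $\Lim_a$ is applied, with $a\in I_j$, the $r_a$ earlier variables of $I_j$ already equal $\xi_j$. They contribute the factor $|x_a-\xi_j|^{r_a}$ to $V$, which cancels the normalization. The iterated limit of $VF_\alpha$ is therefore $F_\alpha(\hat\xi)$, and Lemma~\ref{lem:diag} applies.
\end{proof}

\begin{proof}[Proof of \textnormal{(COV)}]
Let $\phi\colon\Lambda\to\bH$ be conformal, with $\phi(\xi_1)<\cdots<\phi(\xi_d)$. By~\eqref{eq:kernel} and~\eqref{eq:alt},
\[
F_\alpha(\Lambda;x)=\prod_a|\phi'(x_a)|\prod_{a<b,\ a\sim b}\frac{\phi(x_b)-\phi(x_a)}{x_b-x_a}\times F_\alpha(\phi(x_1),\ldots,\phi(x_{2N})).
\]
As $x\to\hat\xi$, the block $I_j$ contributes $|\phi'(\xi_j)|$ to the power $s_j+\binom{s_j}2=h_j$. Hence
\begin{equation}\label{eq:cov}
\cZ_\alpha(\Lambda;\xi)=\prod_j|\phi'(\xi_j)|^{h_j}\times\cZ_\alpha(\phi(\xi_1),\ldots,\phi(\xi_d)),
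\end{equation}
and (COV) is the case $\Lambda=\bH$.
\end{proof}

\section{CFT properties from the regular part}\label{sec:CFT}

The three remaining properties follow from the second order equations, once these are written in terms of $F_\alpha$. From now on $\Lambda=\bH$. Then $F_\alpha$ is translation invariant, and it is real-analytic on the convex open set
\[
U:=\{x\in\bR^{2N} : x_a<x_b\text{ whenever $a<b$ lie in different blocks}\}.
\]

\subsection{Second order equations for the regular part}

Define
\[
\cA_aF:=\partial_a^2F+2\sum_{b\sim a}\frac{\partial_aF-\partial_bF}{x_a-x_b}.
\]
If $F$ is symmetric in each block, then each numerator vanishes where its denominator does. So $\cA_aF$ is analytic if $F$ is, and it is a polynomial if $F$ is.

\begin{lemma}\label{lem:eq}
For $\alpha\in\LP_\varsigma$ and $a\in I_j$, the function $F=F_\alpha$ satisfies, on $U$,
\begin{equation}\label{eq:F}
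\cA_aF=-2\sum_{i\ne j}\bigg(\sum_{b\in I_i}\frac{\partial_bF}{x_b-x_a}-\sum_{\substack{b,c\in I_i\\ b\le c}}\frac{F}{(x_b-x_a)(x_c-x_a)}\bigg).
\end{equation}
\end{lemma}

\begin{proof}
Put $w_b:=1/(x_b-x_a)$ for $b\ne a$. From $\partial_bV/V=\sum_{c\sim b}1/(x_b-x_c)$ and $(w_b-w_c)/(x_b-x_c)=-w_bw_c$, we get
\[
\frac{\partial_aV}{V}=-\sum_{b\sim a}w_b,\qquad
\frac{\partial_a^2V}{V}=2\sum_{\substack{b<c\\ b,c\sim a}}w_bw_c,\qquad
\sum_{b\ne a}w_b\frac{\partial_bV}{V}=\sum_{b\sim a}w_b^2-\sum_{\substack{b<c,\ b\sim c\\ b,c\ne a}}w_bw_c .
\]
Insert $Z_\alpha=VF$ into~\eqref{eq:second} and divide by $V$. The terms of order zero that come from the block $I_j$ cancel, and what remains is~\eqref{eq:F}. The identity extends from $\fX_{2N}$ to $U$ by analyticity.
\end{proof}

\subsection{Proof of property (PDE) in Theorem~\ref{thm:CFT}}

The key step is a statement about formal power series. Operators on the space of coefficients act on a series term by term.

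\begin{proposition}\label{prop:fusion}
Let $L_{-1},L_{-2},\ldots$ be any linear operators on a real vector space $W$, and let $\theta\ne0$. Suppose that $\Phi\in W[[t_1,\ldots,t_s]]$ is symmetric and that, with $\partial_a=\partial/\partial t_a$,
\begin{align}
\partial_a^2\Phi+\theta\sum_{b\ne a}\frac{\partial_a\Phi-\partial_b\Phi}{t_a-t_b}&=\theta\sum_{m\ge2}t_a^{m-2}L_{-m}\Phi,\qquad a=1,\ldots,s,\label{eq:H1}\\
\sum_{a}\partial_a\Phi&=L_{-1}\Phi.\label{eq:H2}
\end{align}
Then $\cD^{\theta}_{s+1}(L)\,\Phi(0)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: power sums.} The power sums $p_n=t_1^n+\cdots+t_s^n$, $1\le n\le s$, freely generate the algebra of symmetric polynomials. So $\Phi=f(p_1,\ldots,p_s)$ for a unique series $f$. Write $f_n$ and $f_{nl}$ for its first and second partial derivatives, and put $p_0:=s$. With a new variable $z$, define elements of $W[[z,p_1,\ldots,p_s]]$ by
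\begin{align*}
A&:=\sum_{n}nz^{n-1}f_n, & B&:=\sum_{n,l}nl\,z^{n+l-2}f_{nl},\\
\dot A&:=\sum_n n(n-1)z^{n-2}f_n, & C&:=\sum_nnf_n\sum_{k=0}^{n-2}p_kz^{n-2-k},
\end{align*}
where $1\leq n,l\leq s$. Displaying only the dependence on $z$, we have
\[
\partial_a\Phi=A(t_a),\qquad \partial_a^2\Phi=B(t_a)+\dot A(t_a),\qquad \sum_{b=1}^s\frac{A(z)-A(t_b)}{z-t_b}=C(z).
\]
At $z=t_a$, the term $b=a$ of the last sum equals $\dot A(t_a)$. So~\eqref{eq:H1} says that
\[
R:=B+(1-\theta)\dot A+\theta C-\theta\sum_{m\ge2}z^{m-2}L_{-m}f
\]
vanishes at $z=t_1,\ldots,t_s$.

Give $z$ degree one and $p_n$ degree $n$. Each homogeneous component of $R$ also vanishes at $z=t_1,\ldots,t_s$. A component of degree less than $s$ is thus a polynomial in $z$ of degree less than $s$ with $s$ distinct roots, so it is zero. In other words,
\begin{equation}\label{eq:order}
\text{every monomial in $z,p_1,\ldots,p_s$ that occurs in $R$ has degree at least $s$.}
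\end{equation}
Also, \eqref{eq:H2} reads $L_{-1}f=\sum_nnf_np_{n-1}$, whence
\begin{equation}\label{eq:C}
zC+L_{-1}f=\sum_nnf_n\sum_{k=0}^{n-1}p_kz^{n-1-k}.
\end{equation}

\emph{Step 2: restriction to a curve.} Substitute $p_n=-z^n/\theta$ for $1\le n\le s$, keeping $p_0=s$. Then $f$ becomes a series $u(z)=\sum_{n\ge0}u_nz^n$ with $u_0=\Phi(0)$. After the substitution, the chain rule and~\eqref{eq:C} give
\[
A=-\theta u',\qquad B-\theta\dot A=\theta^2u'',\qquad zC=sA-\frac z\theta\dot A-L_{-1}u .
\]
The third identity shows that
\[
zR=z\,(B-\theta\dot A)+\theta sA-\theta\sum_{m\ge1}z^{m-1}L_{-m}u .
\]
By~\eqref{eq:order}, this series is $O(z^{s+1})$. The first two identities therefore yield
\begin{equation}\label{eq:ODE}
\theta\,(zu''-su')=\sum_{m\ge1}z^{m-1}L_{-m}u+O(z^{s+1}).
\end{equation}

\emph{Step 3: Taylor coefficients.} Comparing the coefficients of $z^{n-1}$ in~\eqref{eq:ODE}, we obtain
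\begin{equation}\label{eq:recursion}
-\theta\,n\,(s+1-n)\,u_n=\sum_{m=1}^nL_{-m}u_{n-m},\qquad 1\le n\le s+1.
\end{equation}
For $n=s+1$, the left side is zero. In that equation, eliminate $u_s,\ldots,u_1$ by means of the other equations. The result is
\[
0=\sum_{k=1}^{s+1}\ \sum_{\substack{m_1,\ldots,m_k\ge1\\ m_1+\cdots+m_k=s+1}}
\frac{(-\theta)^{1-k}\ L_{-m_1}\cdots L_{-m_k}u_0}{\prod_{l=1}^{k-1}(m_1+\cdots+m_l)(m_{l+1}+\cdots+m_k)}.
\]
Multiplying by $(-\theta)^s(s!)^2$ gives the claim.
\end{proof}

\begin{remark}
The substitution has a CFT reading, which the proof does not use. Formally, it places $-1/\theta$ of the $s$ points at $z$ and the others at the origin. For $\theta=2$, a cluster of $k$ points has weight $k(k+1)/2$. At $k=-1/2$, this is $-1/8$, the weight of the other field that is degenerate at level two. This explains why $u$ obeys an equation of order two.
\end{remark}

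\begin{proof}[Proof of \textnormal{(PDE)}]
Fix $j$, and let $s=s_j$ and $W=C^\infty(\fX_d)$. In $F_\alpha$, set the variables of each block $I_i$, $i\ne j$, equal to $\xi_i$, and set those of $I_j$ equal to $\xi_j+t_1,\ldots,\xi_j+t_s$. The Taylor series in $t$ is a symmetric element $\Phi\in W[[t_1,\ldots,t_s]]$.

Under this restriction, $\sum_{b\in I_i}\partial_b$ becomes $\partial/\partial\xi_i$. Since $I_i$ contains $h_i$ pairs $b\le c$, the right side of~\eqref{eq:F} becomes
\[
-2\sum_{i\ne j}\Big(\frac1{\xi_i-\xi_j-t_a}\,\frac{\partial}{\partial\xi_i}-\frac{h_i}{(\xi_i-\xi_j-t_a)^2}\Big)\Phi=2\sum_{m\ge2}t_a^{m-2}\cL^{(j)}_{-m}\Phi .
\]
This is~\eqref{eq:H1} with $\theta=2$ and $L=\cL^{(j)}$. Translation invariance of $F_\alpha$ gives~\eqref{eq:H2}. By Lemma~\ref{lem:diag}, $\cZ_\alpha$ is a constant multiple of $\Phi(0)$, so Proposition~\ref{prop:fusion} proves (PDE).
\end{proof}

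\subsection{Proof of properties (POS) and (LIN) in Theorem~\ref{thm:CFT}}

Let $F\not\equiv0$ be a real linear combination of the functions $F_\alpha$, $\alpha\in\LP_\varsigma$, and let $\xi\in\fX_d$. The \emph{leading term} of $F$ at $\xi$ is the first nonzero homogeneous term $P(t)$ in the Taylor series of $F(\hat\xi+t)$, $t\in\bR^{2N}$. It exists by analyticity, and it is symmetric in each block.

\begin{lemma}\label{lem:leading}
The leading term $P$ is constant in each of the following cases:
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.5em]
\item\label{case:pos} $P\ge0$ on $\bR^{2N}$;
\item\label{case:lin} $\sum_{a\in I_j}\partial_aP=0$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\deg P$. The operator $\cA_a$ has the same form in the variables $t$, and it lowers degrees by two. The right side of~\eqref{eq:F} is a first order expression with coefficients analytic at $\hat\xi$, so it has no terms of degree below $n-1$. Therefore
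\begin{equation}\label{eq:P}
\cA_aP=0\qquad\text{for all }a.
\end{equation}

\ref{case:pos} Summing over $a$, we get
\[
\operatorname{div}(V^4\nabla P)=V^4\Big(\Delta P+4\sum_{a<b,\ a\sim b}\frac{\partial_aP-\partial_bP}{t_a-t_b}\Big)=V^4\sum_a\cA_aP=0 .
\]
The divergence theorem on the unit ball and Euler's identity $t\cdot\nabla P=nP$ give
\[
n\int_{|t|=1}V^4P=0 .
\]
The integrand is a nonnegative, nonzero homogeneous polynomial, so $n=0$.

\ref{case:lin} Suppose that $P$ depends on the variables of some block, which we relabel $t_1,\ldots,t_s$. Freeze the other variables at values for which $P$ is not constant, and subtract the value at $t_1=\cdots=t_s=0$. Let $k\ge1$ be minimal such that the restriction $Q$ of this polynomial to $t_{k+1}=\cdots=t_s=0$ is nonzero. By minimality,
\[
Q=t_k^m\,Q_0(t_1,\ldots,t_{k-1})+O(t_k^{m+1})\qquad\text{with } m\ge1 \text{ and } Q_0\ne0 .
\]
Restrict the equation $\cA_kP=0$ in the same way, and use $\sum_{b>k}\partial_bP=-\sum_{b\le k}\partial_bP$ within the block. This gives
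\[
\partial_k^2Q+\frac{2(s-k+1)}{t_k}\,\partial_kQ+2\sum_{b<k}\Big(\frac{\partial_bQ}{t_k}+\frac{\partial_kQ-\partial_bQ}{t_k-t_b}\Big)=0 .
\]
Fix nonzero $t_1,\ldots,t_{k-1}$ at which $Q_0$ does not vanish, and let $t_k\to0$. The last sum is $O(t_k^{m-1})$, so the coefficient of $t_k^{m-2}$ yields $m(m-1)+2m(s-k+1)=0$. This is impossible for $m\ge1$.
\end{proof}

\begin{proof}[Proof of \textnormal{(POS)}]
By Theorem~\ref{thm:unfused}\ref{A:PDE}, we have $F_\alpha>0$ on $\fX_{2N}$. By symmetry and continuity, $F_\alpha\ge0$ on $U$. Its leading term at any $\xi\in\fX_d$ is $P(t)=\lim_{\varepsilon\downarrow0}\varepsilon^{-\deg P}F_\alpha(\hat\xi+\varepsilon t)\ge0$. By Lemma~\ref{lem:leading}\ref{case:pos}, $P$ is a positive constant. Thus $F_\alpha(\hat\xi)>0$, and $\cZ_\alpha(\xi)>0$ by Lemma~\ref{lem:diag}.
\end{proof}

\begin{proof}[Proof of \textnormal{(LIN)}]
The functions are real-valued, so it suffices to consider real coefficients $\gamma_\alpha$, not all zero. By Theorem~\ref{thm:unfused}\ref{A:PDE}, the function $F=\sum_{\alpha\in\LP_\varsigma}\gamma_\alpha F_\alpha$ is not identically zero. Write $F(\hat\xi+t)=\sum_{n\ge0}P_n(\xi;t)$, with $P_n$ homogeneous of degree $n$ in $t$. Let $n$ be minimal such that $P_n$ is not identically zero in $(\xi,t)$, and choose $\xi$ with $P_n(\xi;\cdot)\ne0$. This polynomial is the leading term of $F$ at $\xi$.

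If $n\ge1$, the chain rule gives
\[
\sum_{a\in I_j}\frac{\partial P_n}{\partial t_a}=\frac{\partial P_{n-1}}{\partial\xi_j}=0\qquad\text{for every }j,
\]
which contradicts Lemma~\ref{lem:leading}\ref{case:lin}. Hence $n=0$. By Lemma~\ref{lem:diag}, $\sum_\alpha\gamma_\alpha\cZ_\alpha=(\prod_ar_a!)\,P_0$ is not identically zero.
\end{proof}

This completes the proof of Theorem~\ref{thm:CFT}. By~\eqref{eq:cov} and (POS), the limit in Theorem~\ref{thm:limit} is strictly positive in every admissible domain.

\end{document}
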